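\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{parskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title{Completeness of Two Exponential Floor Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\alpha,\beta>0$, and consider the integers
\[
\lfloor\alpha\lambda^n\rfloor,\qquad \lfloor\beta\lambda^n\rfloor\qquad(n\ge0).
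\]
For $\lambda=2$ we prove a conjecture made by Hegyv\'ari in 1989, which contains a question of Erd\H{o}s and Graham: if $\alpha/\beta$ is not a power of $2$ and $\alpha,\beta$ are not both dyadic rationals, then every large integer $N$ is a sum of distinct terms. For $\alpha,\beta\ge1$ the number of representations is
\[
(1+o(1))\frac{N}{\alpha\beta}.
\]
For every $1<\lambda<2$ and all $\alpha,\beta$, we prove that the sequence is strongly complete if and only if $\sum\|s\theta\|$, taken over its terms $s$, diverges for every $\theta\notin\Z$. Under the same condition, the subset sums of a single sequence $(\lfloor\alpha\lambda^n\rfloor)$ have density one, and this sequence is strongly complete if $\lambda\le\sqrt2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sequence of nonnegative integers is \emph{complete} if every sufficiently large integer is a sum of terms with distinct indices. It is \emph{strongly complete} if it stays complete whenever finitely many terms are removed. A complete sequence has at least $\log_2N-O(1)$ terms below $N$, so sequences of exponential growth are the sparsest for which the question arises. We study the exponential sequences proposed by Graham \cite{Graham1964,Graham1971} and by Erd\H{o}s and Graham \cite[pp.~57--58]{ErdosGraham1980}.

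Write $\FS(S)$ for the set of finite subset sums of a sequence $S$, including the empty sum. For $\lambda>1$ and $\alpha>0$, put
\[
S_\lambda(\alpha):=(\lfloor\alpha\lambda^n\rfloor)_{n\ge0},\qquad A_\lambda(\alpha):=\FS(S_\lambda(\alpha)).
\]
Let $S_\lambda(\alpha,\beta)$ consist of the terms of both $S_\lambda(\alpha)$ and $S_\lambda(\beta)$, with repetitions kept. Its set of subset sums is $A_\lambda(\alpha)+A_\lambda(\beta)$.

For $\alpha>1$ the binary subset-sum set $A_2(\alpha)$ has density $1/\alpha$, so one dyadic sequence is not complete. The finite progressions in these sets were recently studied by Hegyv\'ari, Pham and Xue \cite{HPX2026}. Graham \cite[Question~12]{Graham1971} asked whether two dyadic sequences suffice: is $S_2(\alpha,\beta)$ complete when $\alpha/\beta$ is irrational, and what happens if $2$ is replaced by a smaller base? The question is repeated in \cite[p.~58]{ErdosGraham1980} and is Problem~354 in \cite{Bloom}. Hegyv\'ari \cite{Hegyvari1989} conjectured that $S_2(\alpha,\beta)$ is complete under the weaker assumption that
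\begin{equation}\label{eq:hegyvari}
\alpha/\beta\notin\{2^k:k\in\Z\}\quad\text{and}\quad \alpha,\beta\text{ are not both dyadic rationals.}
\end{equation}
We prove this conjecture, together with an asymptotic formula.

\begin{theorem}\label{thm:dyadic}
Let $\alpha,\beta>0$. The sequence $S_2(\alpha,\beta)$ is strongly complete if and only if \eqref{eq:hegyvari} holds. If \eqref{eq:hegyvari} holds and $\alpha,\beta\ge1$, then the number $r(N)$ of representations of $N$ as a subset sum of $S_2(\alpha,\beta)$ satisfies
\[
r(N)=(1+o(1))\frac{N}{\alpha\beta}\qquad(N\to\infty).
\]
\end{theorem}

Under \eqref{eq:hegyvari} all large terms are distinct, so completeness holds also when repetitions are discarded.

For smaller bases, irrationality of $\alpha/\beta$ is not the right condition. Using a theorem of Dubickas \cite{Dubickas2006}, Geneson \cite{Geneson2026} gave examples with irrational ratio in which every term is even. More generally, let $\T=\mathbb R/\Z$, let $\|x\|$ be the distance from $x$ to $\Z$, and define
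\[
H(S):=\Bigl\{\theta\in\T:\sum_{s\in S}\|s\theta\|<\infty\Bigr\}.
\]
If $0\ne\theta\in H(S)$, then after removing finitely many terms every subset sum $x$ has $\|x\theta\|<\|\theta\|/2$, and no two subset sums are consecutive. Thus strong completeness requires $H(S)=\{0\}$. Below base $2$ there is no other obstruction.

\begin{theorem}\label{thm:two}
Let $1<\lambda<2$ and $\alpha,\beta>0$. The sequence $S_\lambda(\alpha,\beta)$ is strongly complete if and only if $H(S_\lambda(\alpha,\beta))=\{0\}$.
\end{theorem}

\begin{theorem}\label{thm:one}
Let $1<\lambda<2$ and $\alpha>0$, and suppose that $H(S_\lambda(\alpha))=\{0\}$. Then $A_\lambda(\alpha)$ has density one. If also $\lambda\le\sqrt2$, then $S_\lambda(\alpha)$ is strongly complete. For $\lambda=\sqrt2$ the hypothesis holds for every $\alpha$.
\end{theorem}

Theorems~\ref{thm:dyadic} and~\ref{thm:two} characterize strong completeness in both parts of Graham's question, with no exceptional parameters. Section~\ref{sec:discussion} makes the condition $H=\{0\}$ explicit for algebraic bases.

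Hegyv\'ari \cite{Hegyvari1989} proved his conjecture when exactly one of $\alpha,\beta$ is a dyadic rational. He also proved incompleteness when $\beta=2^k\alpha$ and $\alpha\ge2$; for further work on such ratios see \cite{JiangMa2024,FangHe2025}. The conjecture is stated as open by Fan \cite{Fan2026}. We recall informal announcements in 2026 of computer-checked proofs for $\lambda=2$ and irrational $\alpha/\beta$, at least one of them dynamical. We have not examined these, and we claim no priority for completeness in that special case.

General completeness criteria involving sums of $\|s\theta\|$ or $\|s\theta\|^2$ go back to Cassels \cite{Cassels1960}. Building on Bergelson and Simmons \cite{BergelsonSimmons2017}, Fan \cite{Fan2026} showed that $H(S)=\{0\}$ suffices if the set $S$ has three elements in every large interval $(x,2x]$. This covers small bases in Theorems~\ref{thm:two} and~\ref{thm:one}. His method splits $S$ into three infinite parts, two of which have subset sums with bounded gaps. No such splitting of $S_2(\alpha,\beta)$ exists, because those two parts already need all but finitely many terms.

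Throughout, $e(x)=e^{2\pi ix}$, $x_+=\max(x,0)$, and $\widehat\sigma(h)=\int e(-h\theta)\,d\sigma(\theta)$ for a measure $\sigma$ on $\T$. Implied constants may depend on $\alpha,\beta,\lambda$ and on other parameters that have been fixed.

\medskip
\noindent\textbf{Outline of the proofs.}
Two sets of positive density can fail to represent a large integer only if their exponential sums are large at common frequencies. We therefore compare the limiting measures of the squared exponential sums of $A_\lambda(\alpha)$ and $A_\lambda(\beta)$, and show that they are mutually singular away from the origin.

For $\lambda=2$, we evaluate weak limits of characters $e(h\theta)$ in terms of the carries produced when $h/\alpha$ is added to a random binary number. A common part of the two measures would force the carries for $h/\alpha$ and $h/\beta$ to have characteristic functions of the same size. If the digits of $\alpha$ and $\beta$ have no long runs of zeros, one of these functions can be made to vanish while the other does not. Otherwise, we look just beyond a long run of zeros. There the variance of the carries has its first corner at a power of two, and matching the two corners makes $\alpha/\beta$ a power of two. The use of analytic weak limits to separate spectral measures comes from rank-one ergodic theory; see El Abdalaoui, Lema\'nczyk and de la Rue \cite{ALR2014}, who compare powers of a single transformation.

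For $\lambda<2$, the set $A_\lambda(\alpha)$ contains many translates of its own initial segments. Any additional element in the range of such a translate raises the density, and the density cannot exceed one. Hence overlapping translates nearly agree, with errors summable over all scales. If $\lambda$ is not a Pisot number, a theorem of Feng \cite{Feng2016} supplies translates that overlap almost entirely. The set is then almost periodic, with frequencies in $H(S_\lambda(\alpha))$. For Pisot bases we construct long progressions by independent switches between collections of terms, as in \cite{HPX2026}.

\section{Spectral measures and sumsets}\label{sec:spectral}

For $E\subseteq\Z_{\ge0}$, put
\[
G_{E,N}(\theta):=\sum_{x\in E,\ x\le N}e(x\theta).
\]
A \emph{spectral measure} of $E$ is a weak limit of $N^{-1}|G_{E,N}|^2\,d\theta$ along some sequence $N\to\infty$. The following lemma is a version of the orthogonality principle of Coquet, Kamae and Mend\`es France \cite{CKM1977}.

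\begin{lemma}\label{lem:sumset}
Let $E,E'\subseteq\Z_{\ge0}$. Suppose that every spectral measure of $E$ and every spectral measure of $E'$ are mutually singular on $\T\setminus\{0\}$. Let $r(N)$ count the pairs $(x,x')\in E\times E'$ with $x+x'=N$. Then, for every fixed integer $L\ge1$,
\begin{equation}\label{eq:smoothing}
r(N)=\sum_{x\in E,\ x\le N}\frac{|E'\cap(N-x-L,N-x]|}{L}+o(N).
\end{equation}
In particular, if $E$ and $E'$ have bounded gaps, then $E+E'$ contains every sufficiently large integer.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:smoothing} is the average of $r(N-h)$ over $0\le h<L$. For fixed $h\ge0$, put $w(\theta)=|e(h\theta)-1|$. Orthogonality gives
\[
|r(N-h)-r(N)|\le\int_\T w\,|G_{E,N}|\,|G_{E',N}|\,d\theta.
\]
It suffices to show that this is $o(N)$ along any sequence that defines spectral measures $\sigma$ of $E$ and $\sigma'$ of $E'$.

Since $w(0)=0$, the measures $w\sigma$ and $w\sigma'$ are mutually singular. Given $\eps>0$, choose a continuous $\psi:\T\to[0,1]$ with
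\[
\int\psi w\,d\sigma<\eps,\qquad \int(1-\psi)w\,d\sigma'<\eps.
\]
Split the integral using $1=\psi+(1-\psi)$, and apply the Cauchy--Schwarz inequality to each part. Since $w\le2$, the result is at most $(2\sqrt{2\eps}+o(1))N$. This proves \eqref{eq:smoothing}. If both sets have bounded gaps and $L$ is large, the sum in \eqref{eq:smoothing} is $\gg N$.
\end{proof}

\section{The dyadic case}\label{sec:dyadic}

Let $\alpha\ge1$, and put
\[
X_n:=\lfloor\alpha2^n\rfloor\quad(n\ge0),\qquad u_n:=X_n-2X_{n-1}\in\{0,1\}\quad(n\ge1).
\]
Then $\alpha=X_0+\sum_{n\ge1}u_n2^{-n}$, and $\alpha$ is a dyadic rational exactly when $u$ has finitely many ones.

\subsection{Increasing enumeration and carries}

As in \cite{HPX2026}, we enumerate the subset sums by binary expansions. For $m=\sum_n\eps_n(m)2^n$ with $\eps_n(m)\in\{0,1\}$, let
\begin{equation}\label{eq:B}
B(m):=\sum_{n\ge0}\eps_n(m)X_n=X_0m+\sum_{i\ge1}u_i\Bigl\lfloor\frac m{2^i}\Bigr\rfloor.
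\end{equation}
The second expression follows from $X_n=X_02^n+\sum_{1\le i\le n}u_i2^{n-i}$. It shows that $B$ is a strictly increasing bijection from $\Z_{\ge0}$ to $A_2(\alpha)$, and that
\begin{equation}\label{eq:B-estimates}
B(m)=\alpha m+O(\log(m+2)),\qquad B(m+M)-B(m)\ge B(M)\qquad(m,M\ge0).
\end{equation}

Let $(\omega_j)_{j\in\Z}$ be independent fair bits, and put $\xi_i:=\sum_{j<i}\omega_j2^{j-i}$. Each $\xi_i$ is uniform on $[0,1)$. For $M\in\Z$, define
\[
\Delta(M):=X_0M+\sum_{i\ge1}u_i\lfloor\xi_i+2^{-i}M\rfloor.
\]
Note that $|\Delta(M)|\ge|M|$. If $m$ is uniform in an interval $I\subseteq\Z_{\ge0}$ and $|I|\to\infty$, then $B(m+M)-B(m)$ converges in law to $\Delta(M)$, wherever $I$ is located. Indeed, the coefficient of $u_i$ in this difference is $\lfloor\{2^{-i}m\}+2^{-i}M\rfloor$. For $i\le K$ it depends only on $m$ modulo $2^K$, whose digits play the role of $\omega_0,\dots,\omega_{K-1}$. The coefficients with $i>K$ all vanish outside $|M|$ residue classes modulo $2^K$.

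Put $T_I(\theta):=\sum_{m\in I}e(B(m)\theta)$. Taking Fourier coefficients, we obtain a probability measure $\mu_\alpha$ such that
\begin{equation}\label{eq:mu}
\frac{|T_I|^2}{|I|}\,d\theta\longrightarrow\mu_\alpha\quad\text{weakly as }|I|\to\infty,
\qquad
\widehat{\mu_\alpha}(h)=\sum_{|M|\le|h|}\Prob(\Delta(M)=h).
\end{equation}
In particular, $\mu_\alpha/\alpha$ is the only spectral measure of $A_2(\alpha)$.

We now describe the fluctuations of $\Delta$ at large scales. For $a\in\{0,1\}^\Z$ and a dyadic rational $\tau$, define
\begin{equation}\label{eq:D}
D_a(\tau):=\sum_{i\in\Z}a_i\bigl(\lfloor\xi_i+2^{-i}\tau\rfloor-2^{-i}\tau\bigr),
\qquad
f_a(\tau,\theta):=\bigl|\E\,e(\theta D_a(\tau))\bigr|.
\end{equation}
The terms with $2^{-i}\tau\in\Z$ vanish. For large $i$, the floor lies in $\{-1,0,1\}$ and is nonzero with probability $2^{-i}|\tau|$. Hence the series converges almost surely, and $D_a(\tau)$ has exponentially decaying tails and takes values in one coset of $\Z$. It follows that $f_a(\tau,\cdot)^2$ is real analytic on $\T$, with
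\begin{equation}\label{eq:taylor}
f_a(\tau,\theta)^2=1-4\pi^2\theta^2\Var D_a(\tau)+O(\theta^4)\qquad(\theta\to0).
\end{equation}

If $a_s=1$, then on the event $\omega_s=0$ the variable $D_a(2^{s-1})$ equals $\omega_{s-1}$ plus a constant. Therefore
\begin{equation}\label{eq:strict}
f_a(2^{s-1},\theta)\le\frac{1+|\cos\pi\theta|}2<1\qquad(a_s=1,\ \theta\in\T\setminus\{0\}).
\end{equation}

The next two lemmas treat the two kinds of sequences $a$ that will occur.

\begin{lemma}\label{lem:decay}
Suppose that the runs of zeros in $a$ have bounded length. If $t>0$ is not a dyadic rational and $\theta\in\T\setminus\{0\}$, then $f_a(\tau,\theta)\to0$ as $\tau\to t$ through dyadic rationals.
\end{lemma}

\begin{proof}
Let $\tau=\sum_j\tau_j2^j$ be the finite binary expansion of $\tau>0$, and put
\[
\gamma_i:=\lfloor\xi_i+\{2^{-i}\tau\}\rfloor\in\{0,1\}.
\]
Then $D_a(\tau)$ differs from $\sum_ia_i\gamma_i$ by a constant. The $\gamma_i$ obey the rule for binary carries:
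\[
\gamma_{i+1}=\tau_i\quad\text{if }\omega_i=\tau_i,\qquad \gamma_{i+1}=\gamma_i\quad\text{otherwise}.
\]

Suppose that any $L$ consecutive terms of $a$ include a one. The binary digits of $t$ change infinitely often. Given $J$, we may thus fix $J$ positions $p$, at mutual distances at least $L+2$, such that $\tau_{p-1}\ne\tau_p$ for all $\tau$ sufficiently close to $t$. For each such $p$, let $s\le p+L$ be the least index greater than $p$ with $a_s=1$. Call $p$ \emph{active} if
\[
\omega_{p-1}=\tau_{p-1},\qquad \omega_s=\tau_s,\qquad \omega_j\ne\tau_j\quad(p<j<s).
\]
These $J$ events are independent, each has probability at least $2^{-L-1}$, and none involves the bits at the chosen positions.

If $p$ is active, the carry rule gives $\gamma_{p+1}=\dots=\gamma_s=\omega_p$, and no other carry depends on $\omega_p$. Condition on the set of active positions and on all bits outside it. Then $D_a(\tau)$ is a constant plus the sum of the fair bits at the active positions. Consequently,
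\[
f_a(\tau,\theta)\le\bigl(1-2^{-L-1}(1-|\cos\pi\theta|)\bigr)^J.
\]
Since $J$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:corner}
Suppose that $a_s=1$ and $a_i=0$ for all $i<s$. Then \eqref{eq:D} defines $D_a(\tau)$ for every real $\tau\ge0$. The function $f_a(\tau,\theta)^2$ is continuous in $\tau$, is analytic in $\theta$, and satisfies \eqref{eq:taylor}. The least $\tau>0$ at which $\Var D_a(\tau)$ is not differentiable is $2^s$.
\end{lemma}

\begin{proof}
Put $Z(\tau)=\sum_{i\ge s}a_i\lfloor\xi_i+2^{-i}\tau\rfloor$ and $\kappa=\sum_{i\ge s}a_i2^{-i}$. Then $Z$ is nondecreasing, $\E Z(\tau)=\kappa\tau$, and $D_a(\tau)=Z(\tau)-\kappa\tau$. The tails decay exponentially as before, and $\E|Z(\tau)-Z(\tau')|=\kappa|\tau-\tau'|$. This gives the assertions about $f_a$.

The step function $Z$ jumps exactly at the points $2^s(l-\xi_s)$ with $l\ge1$. The $l$th jump is
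\[
w_l=\#\Bigl\{i\ge s:\ a_i=1,\quad l+\sum_{s\le j<i}\omega_j2^{j-s}\equiv0\pmod{2^{i-s}}\Bigr\}\ge1.
\]
The $w_l$ are identically distributed, and the sequence $(w_l)$ is independent of $\xi_s$. Hence
\[
\E Z(2^sx)^2=
\begin{cases}
x\,\E w_1^2,&0\le x\le1,\\
(2-x)\,\E w_1^2+(x-1)\,\E(w_1+w_2)^2,&1\le x\le2.
\end{cases}
\]
At $x=1$ the slope increases by $2\E w_1w_2>0$. Since $\Var D_a(\tau)=\E Z(\tau)^2-\kappa^2\tau^2$, the last assertion follows.
\end{proof}

\subsection{Weak limits of characters}

The following proposition recovers the functions $f_a$ from the measure $\mu_\alpha$.

\begin{proposition}\label{prop:weak-limit}
Let $n\to\infty$ along a sequence on which $u_{n+i}\to a_i$ for every $i\in\Z$. Let $t\ge0$ and $h_n=\lfloor\alpha2^nt\rfloor$, and suppose that $e(-h_n\theta)$ converges weakly in $L^2(\mu_\alpha)$ to $W$. Then, for every integer $K\ge0$ and $\mu_\alpha$-almost every $\theta$,
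\begin{equation}\label{eq:weak-limit}
|W(\theta)|\le\sum_{Q\in\Z}\bigl(1-|Q-2^Kt|\bigr)_+\,f_a(2^{-K}Q,\theta).
\end{equation}
If $t$ is a dyadic rational, then $|W(\theta)|=f_a(t,\theta)$ for $\mu_\alpha$-almost every $\theta$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_\alpha$ and $k=n-K$, and put
\[
c_k(h):=2^{-k}\,\#\{(m,m'):0\le m,m'<2^k,\ B(m')-B(m)=h\}\in[0,1].
\]
For $0\le m<2^k$ we have $B(2^kq+m)=B(2^kq)+B(m)$. In particular, $B(2^k(q+Q))-B(2^kq)$ has the limiting law of $\Delta(2^kQ)$ as $q$ ranges over long intervals. Split the interval in \eqref{eq:mu} into blocks of length $2^k$, and group pairs by the difference $Q$ of their block indices. This gives
\[
\widehat\mu(h)=\sum_{Q\in\Z}\E\,c_k\bigl(h-\Delta(2^kQ)\bigr).
\]
Define the integers and integer-valued random variables
\[
g_{n,Q}:=h_n-\lfloor\alpha2^kQ\rfloor,\qquad Y_{n,Q}:=\Delta(2^kQ)-\lfloor\alpha2^kQ\rfloor.
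\]
We have $c_k(h)=0$ for $|h|\ge\alpha2^k$, and $|\Delta(2^kQ)|\ge2^k|Q|$. Thus, for fixed $j\in\Z$ and large $n$,
\begin{equation}\label{eq:block-expansion}
\widehat\mu(h_n+j)=\sum_{|Q|\le\alpha(2^Kt+2)}\E\,c_k(g_{n,Q}+j-Y_{n,Q}).
\end{equation}
We treat each $Q$ in this finite range, passing to subsequences when necessary.

By shift invariance of the bits $\omega_j$, the variable $\Delta(2^kQ)-\alpha2^kQ$ has the same law as
\[
\sum_{i>-K}u_{n+i}\bigl(\lfloor\xi_i+2^{-i-K}Q\rfloor-2^{-i-K}Q\bigr),
\]
which tends almost surely to $D_a(2^{-K}Q)$. We may assume that $\{\alpha2^kQ\}$ converges. Then $Y_{n,Q}$ converges in law to an integer-valued variable $Y_Q$ with
\begin{equation}\label{eq:YQ}
|\E\,e(\theta Y_Q)|=f_a(2^{-K}Q,\theta).
\end{equation}

Put $\delta=2^Kt-Q$. We claim that there is a function $R_Q$ with
\begin{equation}\label{eq:RQ}
|R_Q|\le(1-|\delta|)_+,\qquad c_k(g_{n,Q}+l)\longrightarrow\widehat{R_Q\mu}(l)\quad(l\in\Z).
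\end{equation}
By \eqref{eq:B-estimates}, each pair counted by $c_k(g_{n,Q}+l)$ satisfies $m'-m=\delta2^k+O(k)$, and either member of the pair determines the other. If $|\delta|\ge1$, there are $O(k)$ pairs, and we take $R_Q=0$. Otherwise, let
\[
I=\{0\le m<2^k:\ 0\le m+\lfloor\delta2^k\rfloor<2^k\},\qquad I'=I+\lfloor\delta2^k\rfloor.
\]
All but $O(k)$ of the pairs lie in $I\times I'$. Hence $c_k(g_{n,Q}+l)$ differs by $o(1)$ from the $l$th Fourier coefficient of
\[
2^{-k}e(-g_{n,Q}\theta)\,T_{I'}(\theta)\overline{T_I(\theta)}\,d\theta.
\]
The modulus of this measure is at most $2^{-k-1}(|T_I|^2+|T_{I'}|^2)\,d\theta$, which tends weakly to $(1-|\delta|)\mu$ by \eqref{eq:mu}. Any weak limit point therefore has the form $R_Q\mu$ with $|R_Q|\le1-|\delta|$. This proves \eqref{eq:RQ}.

Convergence in law on $\Z$ is convergence in total variation, and $0\le c_k\le1$. We may therefore let $n\to\infty$ in \eqref{eq:block-expansion}, obtaining $\widehat{W\mu}(j)=\sum_Q\E\,\widehat{R_Q\mu}(j-Y_Q)$ for every $j$. Equivalently,
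\[
W(\theta)=\sum_QR_Q(\theta)\,\E\,e(\theta Y_Q)\qquad\mu\text{-almost everywhere}.
\]
Now \eqref{eq:weak-limit} follows from \eqref{eq:YQ} and \eqref{eq:RQ}.

If $t$ is a dyadic rational, choose $K$ with $2^Kt\in\Z$. Only $Q=2^Kt$ contributes. For this value $g_{n,Q}=0$, and $c_k(l)\to\widehat\mu(l)$ by \eqref{eq:mu}. Thus $R_Q=1$, which gives the final assertion.
\end{proof}

\subsection{Mutual singularity and proof of Theorem~\ref{thm:dyadic}}

\begin{proposition}\label{prop:singular}
If $\alpha,\beta\ge1$ satisfy \eqref{eq:hegyvari}, then $\mu_\alpha$ and $\mu_\beta$ are mutually singular on $\T\setminus\{0\}$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a nonzero positive measure $\nu$ on $\T\setminus\{0\}$ with $\nu\le\mu_\alpha$ and $\nu\le\mu_\beta$. Let $u$ and $v$ be the digit sequences of $\alpha$ and $\beta$, and put $\rho=\alpha/\beta$.

First, $\nu$ has no atoms. One of the digit sequences, say $u$, has infinitely many ones. Apply Proposition~\ref{prop:weak-limit} with $t=1/2$ along a suitable subsequence of the $n$ with $u_n=1$. By \eqref{eq:strict}, $|W|<1$ at $\mu_\alpha$-almost every nonzero point. At an atom, however, weak convergence is pointwise convergence, and so $|W|=1$ there.

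Call $(a,b)$ a \emph{limit pair} if $u_{n+i}\to a_i$ and $v_{n+i}\to b_i$ for all $i\in\Z$ along some sequence $n\to\infty$. Fix such a pair and a dyadic rational $\tau\ge0$, and put
\[
h_n=\lfloor\alpha2^n\tau\rfloor=\lfloor\beta2^n\rho\tau\rfloor.
\]
Along a subsequence, $e(-h_n\theta)$ has weak limits in both $L^2(\mu_\alpha)$ and $L^2(\mu_\beta)$. Each is also its weak limit in $L^2(\nu)$, so they agree $\nu$-almost everywhere. By Proposition~\ref{prop:weak-limit}, for $\nu$-almost every $\theta$,
\begin{equation}\label{eq:comparison}
f_a(\tau,\theta)\le\sum_{Q\in\Z}\bigl(1-|Q-2^K\rho\tau|\bigr)_+\,f_b(2^{-K}Q,\theta).
\end{equation}
By countability, this holds simultaneously for all dyadic $\tau\ge0$ and all $K\ge0$. So does the inequality with $a,b$ exchanged and $\rho$ replaced by $1/\rho$. The weights on the right sum to one.

In any limit pair, $a$ is identically zero if and only if $b$ is. Indeed, if $a\equiv0$ and $b_s=1$, choose $K\ge\max(0,1-s)$ and a dyadic $\tau>0$ with $|\rho\tau-2^{s-1}|<2^{-K}$. The left side of \eqref{eq:comparison} is one, while the right side is less than one by \eqref{eq:strict}. The converse is symmetric. We now distinguish two cases.

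\emph{Case 1: the runs of zeros in both $u$ and $v$ have bounded length.} Since $\rho$ is not a power of two, $\rho$ and $1/\rho$ are not both dyadic rationals. By symmetry, assume that $\rho$ is not. Take any limit pair, put $\tau=1$ in \eqref{eq:comparison}, and let $K\to\infty$. Lemma~\ref{lem:decay}, applied to $b$, gives $f_a(1,\theta)=0$ for $\nu$-almost every $\theta$. But $f_a(1,\cdot)^2$ is analytic and equals one at the origin, so it has finitely many zeros on $\T$. This is impossible, since $\nu$ is nonzero and has no atoms.

\emph{Case 2: one of $u,v$ has arbitrarily long runs of zeros.} Take a limit pair along midpoints of such runs. One member vanishes identically, and hence both do. Thus $u$ and $v$ have arbitrarily long common runs of zeros. Each such run ends, because $u$ or $v$ has infinitely many ones. Taking $n$ to be the first position after the run, we obtain a limit pair with
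\[
a_i=b_i=0\quad(i<0),\qquad (a_0,b_0)\ne(0,0).
\]
Neither $a$ nor $b$ vanishes identically. Let $s$ and $s'$ be the positions of their first ones.

Let $K\to\infty$ in \eqref{eq:comparison} and in the exchanged inequality. By the continuity in Lemma~\ref{lem:corner}, for $\nu$-almost every $\theta$,
\[
f_a(\tau,\theta)=f_b(\rho\tau,\theta)\qquad\text{for all real }\tau\ge0.
\]
There are uncountably many such $\theta$, so analyticity of the squares extends the identity to all $\theta$. By \eqref{eq:taylor},
\[
\Var D_a(\tau)=\Var D_b(\rho\tau)\qquad(\tau\ge0).
\]
Lemma~\ref{lem:corner} now gives $\rho2^s=2^{s'}$, contrary to \eqref{eq:hegyvari}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Suppose that \eqref{eq:hegyvari} holds and $\alpha,\beta\ge1$. Subset sums of each sequence are distinct, so $r(N)$ is the representation function of $E=A_2(\alpha)$ and $E'=A_2(\beta)$. Proposition~\ref{prop:singular} allows us to use Lemma~\ref{lem:sumset}.

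Put $p_L(y)=|E'\cap(y-L,y]|/L$. The two estimates \eqref{eq:B-estimates} for $\beta$ give $p_L(y)\le1/\beta+\eta_L$ uniformly in $y$, where $0<\eta_L\to0$ as $L\to\infty$. Since $E'$ has density $1/\beta$, we also have $\sum_{0\le y\le N}p_L(y)=N/\beta+o(N)$. Hence
\[
\sum_{0\le y\le N}\Bigl|p_L(y)-\frac1\beta\Bigr|\le2\eta_LN+o(N).
\]
As $E$ has density $1/\alpha$, formula \eqref{eq:smoothing} gives
\[
\Bigl|r(N)-\frac N{\alpha\beta}\Bigr|\le2\eta_LN+o(N).
\]
Letting $L\to\infty$ proves the asymptotic formula. For arbitrary $\alpha,\beta>0$ satisfying \eqref{eq:hegyvari}, apply it to $(2^k\alpha,2^k\beta)$ with $k$ large. This proves strong completeness.

The converse is known \cite{Hegyvari1989}, and we recall the argument. If both numbers are dyadic rationals, all large terms are even. If their ratio is a power of two, removing finitely many terms leaves two copies of $S_2(\alpha')=(X_n)$ with $\alpha'\ge2$. By \eqref{eq:B}, distinct elements of $A_2(\alpha')$ differ by at least two. Thus $x=X_0+\dots+X_n+1$ is less than $X_{n+1}$. If $x=y+y'$ with $y,y'\in A_2(\alpha')$, then $y$ and $X_0+\dots+X_n-y'$ are elements of $A_2(\alpha')$ differing by one. This is impossible, so none of these integers $x$ is represented.
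\end{proof}

\section{Bases below two}\label{sec:below}

Let $1<\lambda<2$ and $X_n=\lfloor\alpha\lambda^n\rfloor$. Removing initial terms does not change $H$, so we assume throughout that $\alpha$ is large enough for
\[
1\le X_n<X_{n+1}\le2X_n\qquad(n\ge0).
\]
Write $A=A_\lambda(\alpha)$, let $\chi$ be its indicator function, and put $A^{(n)}=\FS((X_i)_{i\ge n})$. An element of $A$ below $X_n$ uses only indices below $n$. Hence
\begin{equation}\label{eq:copy}
z+\bigl(A\cap[0,X_n)\bigr)\subseteq A\qquad(z\in A^{(n)}).
\end{equation}

For an integer $x\ge0$, define its greedy remainders $x_m$ downwards. Set $x_m=x$ when $X_m>x$. Otherwise set $x_m=x_{m+1}-X_m$ if $x_{m+1}\ge X_m$, and $x_m=x_{m+1}$ if not. Then $0\le x_m<X_m$ and $x-x_m\in A^{(m)}$. In particular, every $A^{(m)}$ has bounded gaps.

For $m\le N$, the integers $0\le x<X_N$ fall into $t_m$ maximal intervals on which $x-x_m$ is constant. In passing from $m+1$ to $m$, an interval is cut at most once, and only if its length exceeds $X_m$. Thus $t_m\le t_{m+1}+X_N/X_m$, which gives $t_m\ll X_N/X_m$. Consequently, for every set $E$ of integers,
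\begin{equation}\label{eq:greedy-count}
\#\{0\le x<X_N:x_m\in E\}\ll\frac{|E|}{X_m}X_N.
\end{equation}

\subsection{Summability of the excess}

For a finite set $F\subset\Z_{\ge0}$, put
\[
z_n(F):=\sum_{j\in F}X_{n+j},\qquad
\ex_n(F):=\#\{0\le y<X_n:\chi(y+z_n(F))\ne\chi(y)\}.
\]
By \eqref{eq:copy}, $\ex_n(F)$ is the amount by which $|A\cap[z_n(F),z_n(F)+X_n)|$ exceeds $|A\cap[0,X_n)|$.

\begin{lemma}\label{lem:excess}
For every finite $F\subset\Z_{\ge0}$, one has $\sum_n\ex_n(F)/X_n<\infty$.
\end{lemma}

\begin{proof}
A \emph{cell of level} $i\in\Z$ is a real interval $[z,z+\lambda^i)$, where $z=\sum_{j\in G}\lambda^j$ for a finite set $G$ of integers $j\ge i$. By the greedy algorithm, these numbers $z$ meet every interval $(x,x+\lambda^i]$ with $x\ge0$. Choosing $i$ with $2\lambda^i\le|J|<2\lambda^{i+1}$, we see that every bounded interval $J\subset[0,\infty)$ of positive length contains a cell of length greater than $|J|/4$.

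Let $C_0$ be the cell of level zero with $G=F$, and choose an integer $L\ge1$ with $C_0\subseteq[0,\lambda^L)$. From each component of $[0,\lambda^L)\setminus C_0$ remove a cell occupying more than a quarter of it, and repeat with the remaining components. Round $k$ removes at most $2^k$ cells, of total length at most $(3/4)^{k-1}\lambda^L$. Together with $C_0$, the removed cells form a disjoint family $\mathcal C$ with $\sum_{C\in\mathcal C}|C|=\lambda^L$. By H\"older's inequality,
\[
\sum_{C\in\mathcal C}|C|^{3/4}\ll\sum_{k\ge0}2^{k/4}(3/4)^{3k/4}=\sum_{k\ge0}(27/32)^{k/4}<\infty.
\]
Writing $i(C)\le L$ for the level of $C$, we deduce that
\begin{equation}\label{eq:cell-moment}
\sum_{C\in\mathcal C}|C|\,(L+|i(C)|)<\infty.
\end{equation}

Put $\pi_n=|A\cap[0,X_n)|/(\alpha\lambda^n)\in[0,1]$. Let $n\ge1$, and let $C\in\mathcal C$ have level $i\ge-n/2$ and index set $G$. Then $|G|=O(n)$. The endpoints of $\alpha\lambda^nC$ are therefore within $O(n)$ of those of $[z,z+X_{n+i})$, where $z=\sum_{j\in G}X_{n+j}\in A^{(n+i)}$. By \eqref{eq:copy},
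\[
|A\cap\alpha\lambda^nC|\ge\alpha\lambda^n|C|\,\pi_{n+i}-O(n).
\]
For $C=C_0$ we may add $\ex_n(F)$ on the right. There are at most $\lambda^{L+n/2}$ such cells, and their dilates are disjoint subsets of $[0,\alpha\lambda^{n+L})$. Adding the inequalities and using $\sum|C|=\lambda^L$, we obtain
\[
\frac{\ex_n(F)}{\alpha\lambda^n}\le\sum_{C\in\mathcal C}|C|\,\pi_{n+L}-\sum_{\substack{C\in\mathcal C\\ i(C)\ge-n/2}}|C|\,\pi_{n+i(C)}+O(n\lambda^{-n/2}).
\]
Sum over $1\le n\le N$. For each cell, all but $O(L+|i(C)|)$ of the values of $\pi$ cancel. By \eqref{eq:cell-moment}, the total is bounded independently of $N$.
\end{proof}

Two overlapping translates give an approximate period. Indeed, if $d=z_n(F')-z_n(F)>0$, then $(y+d)+z_n(F)=y+z_n(F')$, and so
\begin{equation}\label{eq:period}
\#\{0\le y<X_n-d:\chi(y+d)\ne\chi(y)\}\le\ex_n(F)+\ex_n(F').
\end{equation}

\subsection{Almost periodicity for non-Pisot bases}

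A \emph{Pisot number} is a real algebraic integer greater than one whose other conjugates have modulus less than one. Feng \cite[Theorem~1.1]{Feng2016} proved that if $1<\lambda<2$ is not a Pisot number, then the values at $\lambda$ of polynomials with coefficients in $\{-1,0,1\}$ are dense in $\mathbb R$.

\begin{lemma}\label{lem:local-period}
Suppose that $\lambda$ is not a Pisot number. Fix $K\ge1$, and put
\[
E_m:=\{0\le y<KX_m:\chi(y+X_m)\ne\chi(y)\}.
\]
Then $\sum_m|E_m|/X_m<\infty$.
\end{lemma}

\begin{proof}
Choose an integer $L$ with $\lambda^L>K+2$. By Feng's theorem, there are finite sets $F,F'\subset\Z_{\ge0}$ with
\[
0<\sum_{j\in F'}\lambda^j-\sum_{j\in F}\lambda^j<\lambda^{-L}.
\]
Put $n=m+L$ and $d=z_n(F')-z_n(F)$. For large $m$ we have $X_m\ll d<X_m$ and $X_n-d>(K+1)X_m$.

Let $0\le y<KX_m$, and let $y'\in[0,d)$ be its residue modulo $d$. Then
\[
\chi(y)=\chi(y')=\chi(y'+X_m)=\chi(y+X_m),
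\]
unless $y'$ is counted by $\ex_m(\{0\})$, or one of $y$ and $y+X_m$ is congruent modulo $d$ to an integer counted in \eqref{eq:period}. Each residue class modulo $d$ contains $O(1)$ values of $y$. Hence
\[
|E_m|\ll\ex_m(\{0\})+\ex_{m+L}(F)+\ex_{m+L}(F'),
\]
and Lemma~\ref{lem:excess} applies.
\end{proof}

\begin{proposition}\label{prop:pure-point}
Suppose that $\lambda$ is not a Pisot number. Then every spectral measure $\sigma$ of $A$ is purely atomic, and its atoms lie in $H(S_\lambda(\alpha))$.
\end{proposition}

\begin{proof}
Fix $K$ such that $\sum_{i<m}X_i\le(K-2)X_m$ for all $m$, and let $E_m$ be as in Lemma~\ref{lem:local-period}. Put $\eta_n=\sum_{m\ge n}|E_m|/X_m$, so that $\eta_n\to0$.

Let $h=\sum_{i\ge n}\eps_iX_i\in A^{(n)}$, with $\eps_i\in\{0,1\}$, and put $h^{(m)}=\sum_{n\le i<m}\eps_iX_i$. Take $N>n$ so large that $h^{(N)}=h$, and let $0\le x<X_N$. As $m$ runs from $n$ to $N$, the integers $x_m$ lead from $x_n$ to $x$ by steps $0$ or $X_m$. The integers $x_m+h^{(m)}$ lead from $x_n$ to $x+h$ by steps $0$, $X_m$ or $2X_m$. The three numbers
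\[
x_m,\qquad x_m+h^{(m)},\qquad x_m+h^{(m)}+X_m
\]
are less than $KX_m$. Thus $\chi(x)=\chi(x_n)=\chi(x+h)$, unless one of them lies in $E_m$ for some $n\le m<N$. By \eqref{eq:greedy-count}, this happens for $O(\eta_nX_N)$ values of $x$.

Since $X_{N+1}\le2X_N$, the set $\{x:\chi(x+h)\ne\chi(x)\}$ has upper density $O(\eta_n)$. Parseval's identity now gives
\begin{equation}\label{eq:rigidity}
\int_\T|e(h\theta)-1|^2\,d\sigma(\theta)\ll\eta_n\qquad\text{uniformly for }h\in A^{(n)}.
\end{equation}

Let $\sigma_c$ be the continuous part of $\sigma$. By Wiener's lemma, the averages of $|\widehat{\sigma_c}(h)|^2$ over $1\le h\le M$ tend to zero. Since $A^{(n)}$ has bounded gaps, it contains integers $h$ with $\widehat{\sigma_c}(h)$ arbitrarily small. Then \eqref{eq:rigidity} gives $\sigma_c(\T)\ll\eta_n$ for every $n$, so $\sigma_c=0$.

Let $\theta$ be an atom of $\sigma$. By \eqref{eq:rigidity}, there is an $n$ with $\|h\theta\|<1/4$ for all $h\in A^{(n)}$. For $i\ge n$, let $\theta_i\in(-1/4,1/4)$ represent $X_i\theta$. Add the positive $\theta_i$ one at a time. The first partial sum to reach $1/4$ would lie in $[1/4,1/2)$, which is excluded. The negative $\theta_i$ are treated in the same way. Therefore $\sum_{i\ge n}\|X_i\theta\|\le1/2$.
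\end{proof}

\subsection{Switches for Pisot bases}

We use the following results of R\'enyi \cite{Renyi1957} and Parry \cite{Parry1960}. The map $\Phi(y)=\{\lambda y\}$ on $[0,1)$ preserves an ergodic probability measure $m_\lambda$ equivalent to Lebesgue measure, and the density of $m_\lambda$ is nonincreasing.

\begin{lemma}\label{lem:pisot-relation}
If $\lambda\in(1,2)$ is a Pisot number, there is a polynomial $R$ with coefficients in $\{-1,0,1\}$ such that $R(\lambda)=0$ and $R(1)\ne0$.
\end{lemma}

\begin{proof}
Put $\Lambda=1/(\lambda-1)$. Each $y\in[0,\Lambda)$ has a greedy expansion $y=\sum_{i\ge1}\eps_i\lambda^{-i}$, obtained by taking $\eps_1=1$ if $\lambda y\ge1$ and $\eps_1=0$ otherwise, and continuing with $\lambda y-\eps_1$. The orbit enters $[0,1)$ after finitely many steps and then follows $\Phi$. By the ergodic theorem, for almost every $y$ the frequency of ones is
\[
p:=m_\lambda([1/\lambda,1))\le1-1/\lambda<1/2.
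\]
Complementing the greedy digits of $\Lambda-y$ gives a second expansion of $y\in(0,\Lambda)$, called lazy. For almost every $y$, its frequency of ones is $1-p$.

Fix $J$, let $M$ be large, and choose $y$ according to $m_\lambda$. For $0\le j\le J$, expand $y$ using its first $jM$ greedy digits, followed by the lazy digits of $\Phi^{jM}(y)$. Let $P_j(x)=\sum_{i=1}^{JM}\eps_ix^{JM-i}$ be formed from the first $JM$ digits of this expansion. Then
\[
0\le\lambda^{JM}y-P_j(\lambda)\le\Lambda.
\]
Since $\Phi^{jM}(y)$ has law $m_\lambda$, the ratio $P_j(1)/M$ tends in probability to $pj+(1-p)(J-j)$ as $M\to\infty$. These $J+1$ limits are distinct. For suitable $M$ and $y$, the values $P_j(1)$ are therefore distinct. By the pigeonhole principle, some difference $R=P_j-P_{j'}$ satisfies $R(1)\ne0$ and $|R(\lambda)|\le\Lambda/J$.

We finish with Garsia's separation argument \cite{Garsia1962}. If $R(\lambda)\ne0$, its norm is a nonzero integer. Since $|R(\lambda')|\le1/(1-|\lambda'|)$ for each other conjugate $\lambda'$, we get $|R(\lambda)|\ge\prod_{\lambda'}(1-|\lambda'|)$. This is impossible for large $J$.
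\end{proof}

\begin{proposition}\label{prop:pisot}
Let $\lambda\in(1,2)$ be a Pisot number whose class modulo one is not in $H(S_\lambda(\alpha))$. Then there are an integer $d\ge1$ and finite sets $F,F'\subset\Z_{\ge0}$ such that $z_n(F')-z_n(F)=d$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Let $R(x)=\sum_jR_jx^j$ be as in Lemma~\ref{lem:pisot-relation}, and put $\delta_n=\{\alpha\lambda^n\}$. The integers
\begin{equation}\label{eq:defect}
\sum_jR_jX_{n+j}=-\sum_jR_j\delta_{n+j}
\end{equation}
are bounded. If infinitely many are nonzero, one nonzero value recurs. The sets $\{j:R_j=1\}$ and $\{j:R_j=-1\}$, in the appropriate order, are then as required.

Otherwise, summing \eqref{eq:defect} over $n\le N$ gives $R(1)\sum_{n\le N}\delta_n=O(1)$. Thus $\sum_n\delta_n<\infty$. Since $\|\lambda X_n\|\le\lambda\delta_n+\delta_{n+1}$, this contradicts the hypothesis.
\end{proof}

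\subsection{Proofs of Theorems~\ref{thm:two} and~\ref{thm:one}}

We shall use a standard observation. If $H(S)=\{0\}$ and $d\ge1$, then the subset sums of some finite part of $S$ meet every residue class modulo $d$. Indeed, the classes that occur infinitely often in $S$ generate $\Z/d\Z$, since otherwise $1/p\in H(S)$ for a prime $p\mid d$. It suffices to take $d$ terms from each of these classes.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity was shown in Section~\ref{sec:intro}. Suppose that
\[
H(S_\lambda(\alpha,\beta))=H(S_\lambda(\alpha))\cap H(S_\lambda(\beta))=\{0\}.
\]
This condition is inherited by $(\lambda^k\alpha,\lambda^k\beta)$, so it suffices to prove completeness when $\alpha$ and $\beta$ are large.

If $\lambda$ is not a Pisot number, Proposition~\ref{prop:pure-point} shows that the spectral measures of $A_\lambda(\alpha)$ and $A_\lambda(\beta)$ are mutually singular on $\T\setminus\{0\}$. Both sets have bounded gaps, and Lemma~\ref{lem:sumset} gives completeness.

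Let $\lambda$ be a Pisot number. As $\lambda\notin\Z$, Proposition~\ref{prop:pisot} applies to one of the two sequences, say $S_\lambda(\alpha)$, and supplies $d,F,F'$. Choose $k$ so that the subset sums of the terms of both sequences with index below $k$ meet every class modulo $d$. Take many widely separated $n\ge k$ with $z_n(F')-z_n(F)=d$, and choose independently between $z_n(F)$ and $z_n(F')$ for each. This shows that $A_\lambda(\lambda^k\alpha)$ contains arbitrarily long progressions of difference $d$. Adding the initial subset sums gives arbitrarily long intervals. Finally, adding $A_\lambda(\lambda^k\beta)$, which has bounded gaps, gives all large integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For the density statement we may pass to a tail, so that $\alpha$ is large. We first find $d\ge1$ for which
\[
\mathcal D:=\{x\ge0:\chi(x+d)\ne\chi(x)\}
\]
has density zero. If $\lambda$ is not a Pisot number, every spectral measure of $A$ is concentrated at the origin by Proposition~\ref{prop:pure-point}. Parseval's identity shows that $d=1$ works.

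If $\lambda$ is a Pisot number, take $d,F,F'$ and one of the indices $n$ from Proposition~\ref{prop:pisot}. By \eqref{eq:greedy-count}, we have $\chi(x)=\chi(x_n)$ outside a set of upper density $O(\sum_{m\ge n}\ex_m(\{0\})/X_m)$. The bound $t_n\ll X_N/X_n$ shows that $(x+d)_n=x_n+d$ outside a set of upper density $O(d/X_n)$. Together with \eqref{eq:period} and \eqref{eq:greedy-count}, this bounds the upper density of $\mathcal D$ by a constant multiple of
\[
\frac{d+\ex_n(F)+\ex_n(F')}{X_n}+\sum_{m\ge n}\frac{\ex_m(\{0\})}{X_m}.
\]
By Lemma~\ref{lem:excess}, this tends to zero as $n\to\infty$.

In either case, $A$ has bounded gaps within each residue class modulo $d$, because an initial part represents every class and the tail sums have bounded gaps. Every nonnegative integer outside $A$ is therefore within a bounded distance of $\mathcal D$. Hence $A$ has density one.

Separating even and odd indices identifies $S_\lambda(\alpha)$ with $S_{\lambda^2}(\alpha,\lambda\alpha)$. For $\lambda<\sqrt2$, Theorem~\ref{thm:two} gives strong completeness. For $\lambda=\sqrt2$, condition \eqref{eq:hegyvari} holds for every $\alpha$, so Theorem~\ref{thm:dyadic} gives strong completeness, and with it $H(S_\lambda(\alpha))=\{0\}$.
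\end{proof}

\section{Further discussion}\label{sec:discussion}

For algebraic bases, the condition in Theorem~\ref{thm:two} takes a simpler form.

\begin{proposition}\label{prop:algebraic}
Let $\lambda\in(1,2)$ be algebraic. Then $S_\lambda(\alpha,\beta)$ is strongly complete if and only if no prime divides all but finitely many of its terms and
\begin{equation}\label{eq:fractional}
\sum_{n\ge0}\bigl(\{\alpha\lambda^n\}+\{\beta\lambda^n\}\bigr)=\infty.
\end{equation}
\end{proposition}

\begin{proof}
Write $H=H(S_\lambda(\alpha,\beta))$. It contains a nonzero rational exactly when some prime divides all but finitely many terms. If \eqref{eq:fractional} fails, then $\lambda\in H$, as in Proposition~\ref{prop:pisot}. By Theorem~\ref{thm:two}, it remains to show that \eqref{eq:fractional} fails when $H$ contains an irrational $\theta$.

Let $R\in\Z[x]$ be the minimal polynomial of $\lambda$, so that $R(1)\ne0$. For either sequence, the integers $d_n$ in \eqref{eq:defect} are bounded and satisfy $\|d_n\theta\|\to0$. They therefore vanish for all large $n$. Summing \eqref{eq:defect} shows that the fractional parts have a finite sum.
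\end{proof}

Pisot \cite{Pisot1938} proved that $\sum\|\alpha\lambda^n\|^2$ can converge, for $\alpha>0$ and $\lambda>1$, only if $\lambda$ is a Pisot number. For all other algebraic bases, \eqref{eq:fractional} is thus automatic, and divisibility is the only obstruction.

Whether this obstruction occurs can be a hard question of a different kind. For $\lambda=3/2$, the integer $2X_{n+1}-3X_n$ lies in $\{-1,0,1,2\}$ and is nonzero infinitely often, so only the prime $2$ is possible. Moreover, $\lfloor2\xi(3/2)^n\rfloor$ is even exactly when $\{\xi(3/2)^n\}<1/2$. A number $\xi>0$ satisfying this for all $n\ge0$ is a $Z$-number in the sense of Mahler \cite{Mahler1968}. Hence $S_{3/2}(\alpha,\beta)$ is strongly complete for all $\alpha,\beta>0$ if and only if no $Z$-number exists.

Density one in Theorem~\ref{thm:one} cannot be replaced by completeness throughout $1<\lambda<2$. For $\lambda\ge(1+\sqrt5)/2$ and large $\alpha$, the sequence $S_\lambda(\alpha)$ is incomplete \cite{Graham1964,vanDoorn2026}. Our argument does not decide whether $H(S_\lambda(\alpha))=\{0\}$ implies completeness for every $\lambda$ between $\sqrt2$ and $(1+\sqrt5)/2$. It also gives no rate of convergence in Theorem~\ref{thm:dyadic}, and it does not address the conjecture of \cite{HPX2026} on the longest progression in a single random set $A_2(\alpha)$.

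\end{document}
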